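\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\Dini}{\mathrm{Dini}}
\journal{~}

\begin{document}

\begin{frontmatter}

\title{Boundary Lipschitz Regularity and the Hopf Lemma by Summing Quadratic Barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Lian and Zhang on viscosity solutions of fully nonlinear elliptic equations: the Lipschitz estimate at a boundary point with the exterior $C^{1,\Dini}$ condition, and the Hopf lemma at a boundary point with the interior one. Both follow from one lemma, which bounds a subsolution by a sum of rescaled copies of a single quadratic polynomial. The only estimate we quote is the Alexandrov--Bakel'man--Pucci maximum principle. For completeness, we also prove that the two conditions are optimal.
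\end{abstract}

\end{frontmatter}

\section{Introduction}

How fast a solution of an elliptic equation leaves its boundary value depends on the shape of the domain. For equations in nondivergence form, a ball touching the boundary from outside gives a Lipschitz bound at the point of contact, and a ball touching from inside gives the Hopf lemma. In each case one comparison with a radial function is enough (see \cite[Section 1]{Sa08}).

The balls can be replaced by bodies with $C^{1,\Dini}$ boundary, and for linear equations this has been proved in several ways. Khimchenko and Kamynin built barriers adapted to the body, under convexity or concavity assumptions on its profile (see \cite{Sa08} and the survey \cite{AN22}). Lieberman \cite{Li85} used the regularized distance. A second approach, going back to Ladyzhenskaya and Ural'tseva \cite{LU88}, works one scale at a time. Safonov \cite{Sa08} combined it with the boundary Harnack inequality. Huang, Li and Wang \cite{HLW14}, continuing work of Li and Wang \cite{LW06} on convex domains, iterated a comparison with an auxiliary function. More recently, Torres-Latorre \cite{TL24} obtained growth estimates in $C^1$ domains from a localized regularized distance and the boundary Harnack inequality; see \cite{ATL26} for parabolic equations.

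For viscosity solutions of fully nonlinear equations, with Dini data and a right hand side in $L^n$, the two results are due to Lian and Zhang \cite{LZ}. They solve a Dirichlet problem in a half ball at each scale and apply Krylov's boundary $C^{1,\alpha}$ estimate \cite{Kr83} to its solution. They also prove that the Dini conditions are optimal. For linear equations, results on optimality can be found in \cite{AN16,Sa18}.

In this paper, we prove the theorems of \cite{LZ} by a more elementary argument. The idea is to keep every barrier once it has been introduced. Let $p_r$ be a quadratic supersolution which vanishes at $0$ and is at least $r$ on the upper half of $\partial B_r$. If an upper bound for the solution in $B_r$ contains a constant error $ar$, we replace this constant by $ap_r$. By the Alexandrov--Bakel'man--Pucci (ABP) maximum principle, this costs a new constant error of order $r\omega(r)$, where $\omega$ is the Dini modulus. We replace that constant in the same way in $B_{r/2}$, and so on. The coefficients obey a scalar linear recursion, whose solution is the product $\prod_k(1+C\omega(2^{-k}))$.

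Quadratic barriers are standard for flat boundaries, and the use of a barrier and the ABP estimate at successive scales comes from \cite{LU88,LW06,HLW14}, which are the closest predecessors of our argument. The iterations in \cite{LW06,HLW14,LZ} return to an affine bound after each step, and need a specially shaped barrier or a boundary estimate to do so. We omit this return, since a sum of the $p_r$ is already a supersolution. As a result, we use no boundary regularity theory, no Harnack inequality, no existence theorem and no regularization of the domain or of $\omega$. The proof of the Lipschitz estimate does not even involve a small parameter.

We now fix the notation. Let $n\geq2$, $x=(x',x_n)$, $B_r=B_r(0)$ and $B_r^+=B_r\cap\{x_n>0\}$. Throughout, $\Omega$ is a bounded domain with $0\in\partial\Omega$. A constant is \emph{universal} if it depends only on $n$ and the ellipticity constants $0<\lambda\leq\Lambda$.

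\begin{definition}
A nondecreasing function $\omega:[0,1]\to[0,\infty)$ is a \emph{Dini function} if $\int_0^1\omega(t)\,dt/t<\infty$.
\end{definition}

\begin{definition}[\textbf{geometric conditions}]
Let $\omega_\Omega:[0,1]\to[0,1/4)$ be nondecreasing. In suitable orthonormal coordinates, put
\[
\Gamma^{\pm}=B_1\cap\{x_n>\pm|x'|\,\omega_\Omega(|x'|)\}.
\]
If $\omega_\Omega$ is a Dini function, $\Omega$ satisfies the \emph{exterior} $C^{1,\Dini}$ condition at $0$ when $\Omega\cap B_1\subset\Gamma^-$, and the \emph{interior} one when $\Gamma^+\subset\Omega$.

If $\omega_\Omega(0+)=0$ and $\omega_\Omega$ is not a Dini function, $\Omega$ satisfies the \emph{anti-exterior} $C^{1,\Dini}$ condition at $0$ when $\Gamma^-\subset\Omega$, and the \emph{anti-interior} one when $\Omega\cap B_1\subset\Gamma^+$.
\end{definition}

\begin{remark}
The radius $1$ and the bound $1/4$ are the normalizations of \cite{LZ}. In the last two conditions, the monotonicity of $\omega_\Omega$ is not written out in \cite{LZ}, but it is used in the proofs there.
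\end{remark}

\begin{definition}
We write $g\in C^{1,\Dini}(0)$ if there are a vector $\nabla g(0)$, a constant $[g]$ and a Dini function $\omega_g$ such that
\[
|g(x)-g(0)-\nabla g(0)\cdot x|\leq[g]\,|x|\,\omega_g(|x|)\quad\text{on }\partial\Omega\cap B_1,
\]
and we set $\|g\|_{C^{1,\Dini}(0)}=\|g\|_{L^\infty}+|\nabla g(0)|+[g]$. We write $f\in C^{-1,\Dini}(0)$ if there are a constant $\|f\|_{C^{-1,\Dini}(0)}$ and a Dini function $\omega_f$ such that
\[
\|f\|_{L^n(\Omega\cap B_r)}\leq\|f\|_{C^{-1,\Dini}(0)}\,\omega_f(r)\quad\text{for }0<r\leq1.
\]
\end{definition}

\begin{definition}
Let $\cM^+(X)$ and $\cM^-(X)$ be the supremum and the infimum of $\operatorname{tr}(AX)$ over symmetric matrices with $\lambda I\leq A\leq\Lambda I$. We denote by $\underline S(f)$ and $\bar S(f)$ the classes of continuous functions which satisfy $\cM^+(D^2u)\geq f$ and $\cM^-(D^2u)\leq f$, respectively, in the $L^n$-viscosity sense of \cite{CCKS}. Finally, $S^*(f)=\underline S(-|f|)\cap\bar S(|f|)$.
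\end{definition}

Solutions of a uniformly elliptic equation $F(D^2u)=f$ with $F(0)=0$ belong to $S^*(f)$, for suitable $\lambda$ and $\Lambda$. We can now state the results, all of which are due to Lian and Zhang \cite{LZ}.

\begin{theorem}[\textbf{Boundary Lipschitz regularity}]\label{t-lip}
Let $\Omega$ satisfy the exterior $C^{1,\Dini}$ condition at $0$, and let $f\in C^{-1,\Dini}(0)$ and $g\in C^{1,\Dini}(0)$. If $u\in C(\bar\Omega\cap B_1)$ belongs to $S^*(f)$ in $\Omega\cap B_1$ and $u=g$ on $\partial\Omega\cap B_1$, then for all $x\in\Omega\cap B_1$,
\[
|u(x)-u(0)|\leq C|x|\left(\|u\|_{L^\infty(\Omega\cap B_1)}+\|f\|_{C^{-1,\Dini}(0)}+\|g\|_{C^{1,\Dini}(0)}\right),
\]
where $C$ depends only on $n,\lambda,\Lambda,\omega_\Omega,\omega_f$ and $\omega_g$.
\end{theorem}

Without the Dini condition, this estimate fails.

\begin{theorem}[\textbf{Anti-Lipschitz regularity}]\label{t-antilip}
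Let $\Omega$ satisfy the anti-exterior $C^{1,\Dini}$ condition at $0$, and let $u\geq0$ belong to $\bar S(0)$ in $\Omega\cap B_1$. Then
\[
u(x)\geq\Big(\inf_{B_{1/8}(e_n/2)}u\Big)\,\tilde\omega(|x|)\,x_n\quad\text{in }B_{1/4}^+,
\]
where $\tilde\omega$ depends only on $n,\lambda,\Lambda$ and $\omega_\Omega$, and $\tilde\omega(r)\to\infty$ as $r\to0$.
\end{theorem}

The corresponding statements for the interior conditions are as follows.

\begin{theorem}[\textbf{Hopf lemma}]\label{t-hopf}
Let $\Omega$ satisfy the interior $C^{1,\Dini}$ condition at $0$, and let $u\geq0$ belong to $\bar S(0)$ in $\Omega\cap B_1$. Then for every unit vector $l$ with $l_n>0$,
\[
u(rl)\geq c\,l_n\Big(\inf_{B_{1/8}(e_n/2)}u\Big)\,r\quad\text{for }0<r<\delta.
\]
Here $c>0$ depends only on $n,\lambda,\Lambda$ and $\omega_\Omega$, and $\delta>0$ depends only on these and $l_n$.
\end{theorem}

\begin{theorem}[\textbf{Anti-Hopf lemma}]\label{t-antihopf}
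Let $\Omega$ satisfy the anti-interior $C^{1,\Dini}$ condition at $0$. If $u\in C(\bar\Omega\cap B_1)$ belongs to $\underline S(0)$ in $\Omega\cap B_1$ and $u\leq0$ on $\partial\Omega\cap B_1$, then
\[
u(x)\leq\Big(\sup_{\Omega\cap B_1}u^+\Big)\,\tilde\omega(|x|)\,x_n\quad\text{in }\Omega\cap B_{1/4},
\]
where $\tilde\omega$ depends only on $n,\lambda,\Lambda$ and $\omega_\Omega$, and $\tilde\omega(r)\downarrow0$ as $r\downarrow0$.
\end{theorem}

\begin{remark}
Our contribution is the proof of Theorems \ref{t-lip} and \ref{t-hopf} through Lemma \ref{l-key}. The two optimality theorems are included for completeness. For them we follow the multiplicative iteration of \cite{LZ}, with explicit barriers in place of solutions of Dirichlet problems.
\end{remark}

\section{Boundary Lipschitz regularity}

For a function $w$ on an open set $D$, an inequality $w\leq b$ at a point of $\partial D$ refers to the upper limit of $w$ there, and $w\geq b$ to the lower limit. Since $\cM^+$ is subadditive, the class $\underline S(-|f|)$ is preserved when we subtract a smooth function $\varphi$ with $\cM^+(D^2\varphi)\leq0$. Also, $w\in\bar S(|f|)$ if and only if $-w\in\underline S(-|f|)$.

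We quote the ABP maximum principle from \cite[Proposition 3.3]{CCKS}.

\begin{lemma}\label{l-abp}
Let $D$ be an open subset of a ball of radius $r$ and $f\in L^n(D)$. If $w\in\underline S(-|f|)$ in $D$ and $w\leq b$ on $\partial D$ for a constant $b$, then
\[
w\leq b+C_0r\|f\|_{L^n(D)}\quad\text{in }D,
\]
where $C_0$ is universal.
\end{lemma}

The usual statement assumes continuity up to the boundary. To obtain the form above, apply it on the components of $\{w>b+\varepsilon\}\Subset D$ and let $\varepsilon\to0$.

Our barrier is the polynomial
\[
p_r(x)=\frac{|x|^2}{r}+Kx_n\Big(1-\frac{x_n}{r}\Big),\qquad K=\frac{n\Lambda}{\lambda}.
\]
It satisfies $\cM^+(D^2p_r)=\frac2r\big((n-1)\Lambda-(K-1)\lambda\big)\leq0$. With $x_n^-=\max\{-x_n,0\}$, we also have
\begin{equation}\label{e-p}
\frac{|x|^2}{r}-2Kx_n^-\leq p_r(x)\leq\frac{|x|^2}{r}+Kx_n\quad\text{in }\bar B_r,
\end{equation}
because $0\leq1-x_n/r\leq2$ there. The next lemma is the main step of the paper.

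\begin{lemma}\label{l-key}
Let $D\subset B_R$ be open, let $\omega\geq0$ be nondecreasing, and let $M,a_0\geq0$. Suppose that $v\in\underline S(-|f|)$ and $v\leq a_0R$ in $D$, and that for $0<r\leq R$,
\[
\begin{gathered}
x_n\geq-r\omega(r)\ \text{ in }D\cap B_r,\qquad
v\leq Mr\omega(r)\ \text{ on }\partial D\cap B_r,\\
\|f\|_{L^n(D\cap B_r)}\leq M\omega(r).
\end{gathered}
\]
Put $r_k=2^{-k}R$ and $C_1=2C_0+4K$, and define
\begin{equation}\label{e-rec}
a_{k+1}=C_1\omega(r_k)\,(M+a_0+\dots+a_k).
\end{equation}
Then for every $k\geq0$,
\begin{equation}\label{e-key}
v\leq\sum_{j<k}a_jp_{r_j}+a_kr_k\quad\text{in }D\cap B_{r_k}.
\end{equation}
\end{lemma}

\begin{proof}
For $k=0$ this is a hypothesis. Assume \eqref{e-key} for some $k$, and set
\[
r=r_k,\qquad A=a_0+\dots+a_k,\qquad w=v-\sum_{j\leq k}a_jp_{r_j}.
\]
Then $w\in\underline S(-|f|)$ in $D\cap B_r$. Let $z$ be a boundary point of this set. By \eqref{e-p},
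\[
p_{r_j}(z)\geq|z|^2/r_j-2Kr\omega(r)\quad\text{for all }j\leq k.
\]
If $|z|=r$, then \eqref{e-key} gives $w\leq a_k(r-p_r(z))\leq2KAr\omega(r)$ at $z$. If $|z|<r$, then $z\in\partial D$, and so $w\leq(M+2KA)r\omega(r)$ at $z$. By Lemma \ref{l-abp},
\[
w\leq(M+2KA+C_0M)\,r\omega(r)\leq a_{k+1}r_{k+1}\quad\text{in }D\cap B_r.
\]
This proves \eqref{e-key} for $k+1$.
\end{proof}

We record what the lemma gives when $\omega$ is a Dini function. By monotonicity,
\begin{equation}\label{e-sigma}
\sigma:=\sum_{j\geq0}\omega(r_j)\leq\omega(R)+2\int_0^R\frac{\omega(t)}{t}\,dt<\infty,
\end{equation}
and the recursion \eqref{e-rec} says that
\begin{equation}\label{e-sum}
M+a_0+\dots+a_k=(M+a_0)\prod_{j<k}\big(1+C_1\omega(r_j)\big)\leq(M+a_0)e^{C_1\sigma}.
\end{equation}
Moreover, for $x\in D$ with $r_{k+1}\leq|x|<r_k$, \eqref{e-key} and \eqref{e-p} yield
\begin{equation}\label{e-point}
v(x)\leq Kx_n\sum_{j<k}a_j+2|x|\sum_{j\leq k}2^{j-k}a_j.
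\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{t-lip}}]
Let $M$ be the sum of the three norms in the statement, and let $\omega=\max\{\omega_\Omega,\omega_f,\omega_g\}$. Both functions
\[
v=\pm\big(u-g(0)-\nabla g(0)\cdot x\big)
\]
satisfy the hypotheses of Lemma \ref{l-key} with $D=\Omega\cap B_1$, $R=1$ and $a_0=M$. By \eqref{e-sum} and \eqref{e-point}, $v(x)\leq2(K+2)e^{C_1\sigma}M|x|$ in $D$. Since $u(0)=g(0)$ and $|\nabla g(0)|\leq M$, the theorem follows.
\end{proof}

The remaining theorems also need lower bounds for positive supersolutions. These come from the classical radial barrier and a chain of balls (compare \cite[Lemmas 1.4 and 2.3]{Sa08}), and we include the proofs.

\begin{lemma}\label{l-rad}
Let $w\geq0$ belong to $\bar S(0)$ in an open set $G$, and let $0<\rho<R$.

\textup{(i)} If $U\subset G\cap(B_R(y)\setminus B_\rho(y))$ is open and $w\geq\mu\geq0$ on $\partial U\cap B_R(y)$, then
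\begin{equation}\label{e-rad}
w(x)\geq\mu\,(\rho/R)^K\big(1-|x-y|/R\big)\quad\text{in }U.
\end{equation}
If $B_R(y)\subset G$, this inequality holds in all of $B_R(y)$ with $\mu=\inf_{B_\rho(y)}w$.

\textup{(ii)} If $G$ is connected, $B\subset G$ is a ball and $E\subset G$ is compact, then $\min_Ew\geq c\inf_Bw$, where $c>0$ depends only on $n,\lambda,\Lambda,G,B$ and $E$.
\end{lemma}

\begin{proof}
(i) Let $\Phi=\rho^K(|x-y|^{-K}-R^{-K})$. Then $\cM^-(D^2\Phi)$ is a positive multiple of $(K+1)\lambda-(n-1)\Lambda>0$. Since $\Phi\leq1$ in $\bar U$ and $\Phi=0$ on $\partial B_R(y)$, Lemma \ref{l-abp} gives $w\geq\mu\Phi$ in $U$. Now use $t^{-K}-1\geq1-t$ with $t=|x-y|/R$. For the second assertion, take $U=B_R(y)\setminus\bar B_\rho(y)$.

(ii) Choose a compact connected set $E'\subset G$ containing $E$ and the center of $B$. Take $\rho$ smaller than the radius of $B$ and than $\operatorname{dist}(E',\partial G)/3$. By (i) with $R=3\rho$,
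\[
\inf_{B_\rho(z)}w\geq3^{-K-1}\inf_{B_\rho(y)}w\quad\text{for }y,z\in E',\ |y-z|\leq\rho.
\]
Every point of $E'$ is reached from the center of $B$ in a bounded number of such steps.
\end{proof}

The next lemma is used only for optimality. Let $Z=B_{1/4}(e_1/2-e_n/32)$, and note that $Z\subset B_1\cap\{|x'|>1/4\}$.

\begin{lemma}\label{l-flat}
\textup{(i)} If $w\geq0$ belongs to $\bar S(0)$ in $B_1^+$ and $B\subset B_1^+$ is a ball, then $w\geq c\,x_n\inf_Bw$ in $B_{1/4}^+$, where $c>0$ depends only on $n,\lambda,\Lambda$ and $B$.

\textup{(ii)} Let $|h|\leq1/64$ and $\mu\geq0$. If $w\geq0$ belongs to $\bar S(0)$ in $B_r^+\cup(rZ\cap\{x_n>rh\})$ and $w\geq\mu r$ on the disc $rZ\cap\{x_n=rh\}$, then $w\geq c_0\mu x_n$ in $B_{r/4}^+$, where $c_0\in(0,1)$ is universal.
\end{lemma}

\begin{proof}
(i) For $x\in B_{1/4}^+$, use \eqref{e-rad} in the ball with center $y=(x',1/4)$ and $R=1/4$, taking $\rho=1/8$. This gives $w(x)\geq2^{2-K}x_n\min_Ew$, where $E=\bar B_{1/2}\cap\{x_n\geq1/8\}$. Then apply Lemma \ref{l-rad}(ii).

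(ii) By scaling, let $r=1$. Use \eqref{e-rad} with $B_R(y)=Z$, $\rho=1/64$ and $U=Z\cap\{x_n>h\}$. The ball $B=B_{1/32}(e_1/2+e_n/8)$ lies in $U\cap B_1^+\cap B_{3/16}(y)$, so $w\geq16^{-K}\mu/4$ in $B$. Then apply (i).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t-antilip}}]
Write $\omega=\omega_\Omega$ and $m=\inf_{B_{1/8}(e_n/2)}u$. Since $\omega$ is nondecreasing and not Dini, it is positive on $(0,1]$ and $\sum_j\omega(4^{-j})=\infty$. By Lemma \ref{l-flat}(i), $u\geq cmx_n$ in $B_{1/4}^+$.

Suppose that $u\geq ax_n$ in $B_r^+$, where $a\geq0$ and $r\leq1/4$. Then $w=u-ax_n$ is nonnegative in all of $\Omega\cap B_r$, because $u\geq0$. With $h=-\omega(r/4)/16$, the set $rZ\cap\{x_n\geq rh\}$ lies in $\Omega\cap B_r$, and $w\geq a|h|r$ on its flat part. Lemma \ref{l-flat}(ii) gives
\[
u\geq a\big(1+c_0\omega(r/4)/16\big)x_n\quad\text{in }B_{r/4}^+.
\]
By induction, the theorem holds with $\tilde\omega(r)=c\prod_{j=2}^k\big(1+c_0\omega(4^{-j})/16\big)$ for $4^{-k-1}\leq r<4^{-k}$.
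\end{proof}

\section{Hopf lemma}

To prove the Hopf lemma, we apply Lemma \ref{l-key} to $x_n$ minus a multiple of $u$. Interior positivity makes the initial error small, and then the barriers can cancel only a fraction of the slope of $x_n$.

\begin{proof}[\textbf{Proof of Theorem \ref{t-hopf}}]
Write $\omega=\omega_\Omega$ and $m=\inf_{B_{1/8}(e_n/2)}u$. We may assume $m>0$. Fix a universal $\varepsilon\in(0,1)$ with
\[
(1+\varepsilon)e^{C_1\varepsilon}\leq1+\frac1{2K}.
\]
By \eqref{e-sigma}, we can then fix $R<1/2$ so small that $\sigma\leq\varepsilon$ and $\omega(2R)\leq\varepsilon/4$. The connected open set
\[
G=\big(B_{2R}\cap\{x_n>\varepsilon R/2\}\big)\cup\big(B_1\cap\{x_n>|x'|/4\}\big)
\]
lies in $\Omega\cap B_1$, and it contains $B_{1/8}(e_n/2)$ and $E=\bar B_R\cap\{x_n\geq\varepsilon R\}$. By Lemma \ref{l-rad}(ii), $u\geq c_1m$ on $E$, where $c_1>0$ depends only on $n,\lambda,\Lambda$ and $\omega$.

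Consider
\[
v=x_n-\frac{R}{c_1m}\,u\quad\text{in }D=\Omega\cap B_R^+.
\]
Then $v\in\underline S(0)$ and $v\leq x_n$ in $D$, and $v\leq0$ in $D\cap E$. Hence $v\leq\varepsilon R$ in $D$. For $r\leq R$, the interior condition gives $x_n\leq r\omega(r)$ on $\partial D\cap B_r$, so $v\leq r\omega(r)$ there. Thus Lemma \ref{l-key} applies with $f=0$, $M=1$ and $a_0=\varepsilon$, and \eqref{e-sum} shows that $\sum_ja_j\leq1/(2K)$. By \eqref{e-point}, for $x\in D$ with $r_{k+1}\leq|x|<r_k$,
\[
\frac{R}{c_1m}\,u(x)\geq\frac{x_n}{2}-2b_k|x|,\qquad\text{where }b_k=\sum_{j\leq k}2^{j-k}a_j.
\]
The numbers $b_k$ do not depend on $u$, and they tend to $0$ because $\sum_kb_k=2\sum_ja_j<\infty$. Choose $k_0$ such that $b_k\leq l_n/8$ and $\omega(r_k)<l_n$ for all $k\geq k_0$. For $0<r<\delta:=r_{k_0}$, we then have $rl\in D$ and
\[
u(rl)\geq\frac{c_1}{4R}\,l_n\,m\,r.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t-antihopf}}]
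Write $\omega=\omega_\Omega$, and assume that $m=\sup_{\Omega\cap B_1}u^+$ is finite. Let $\bar u$ equal $u^+$ in $\Omega\cap B_1$ and $0$ elsewhere in $B_1$. This function is continuous and vanishes for $x_n\leq0$. It belongs to $\underline S(0)$, since a test function touching it from above also touches either $u$ or the constant $0$ from above.

Given $x\in B_{1/4}^+$, let $z=(x',0)$. By \eqref{e-p} and Lemma \ref{l-abp}, $\bar u\leq2m\,p_{1/2}(\cdot-z)$ in $z+B_{1/2}^+$. Since $p_{1/2}(x_ne_n)\leq Kx_n$, we obtain $\bar u\leq2Kmx_n$ in $B_{1/4}^+$.

Suppose that $\bar u\leq ax_n$ in $B_r^+$, where $a\geq0$ and $r\leq1/4$. Then $w=ax_n-\bar u$ is nonnegative and belongs to $\bar S(0)$ in $B_r^+$. With $h=\omega(r/4)/16$, the disc $rZ\cap\{x_n=rh\}$ lies outside $\Omega$, so $w=ahr$ on it. Lemma \ref{l-flat}(ii) gives
\[
\bar u\leq a\big(1-c_0\omega(r/4)/16\big)x_n\quad\text{in }B_{r/4}^+.
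\]
By induction, the estimate holds with $\tilde\omega(r)=2K\prod_{j=2}^k\big(1-c_0\omega(4^{-j})/16\big)$ for $4^{-k-1}\leq r<4^{-k}$. This product decreases to $0$, because $\sum_j\omega(4^{-j})=\infty$.
\end{proof}

\end{document}
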